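# Counting connected graphs with one polynomial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bender–Canfield–McKay formula for the number of connected labelled graphs with $n$ vertices and $n-1+l$ edges, valid whenever $l\to\infty$. We also prove the two random-walk theorems from which van der Hofstad and Spencer derived the formula. The main step is a uniform estimate for the probability that $G(n,p)$ is connected. It follows from one classical polynomial identity, by reading off its linear coefficient and evaluating it at three points.

## 1. Introduction

Let $C(n,l)$ be the number of connected graphs on $\{1,\dots,n\}$ with $m=n-1+l$ edges, and let $N=\binom n2$. We use three functions on $[0,\infty)$, extended to $0$ by continuity:

$$
\alpha(u)=\frac{u}{e^u-1},\qquad 
\xi(u)=\frac u2\coth\frac u2=\alpha(u)+\frac u2,\qquad 
\gamma(u)=1-\Big(\frac{u/2}{\sinh(u/2)}\Big)^2 .
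$$

**Theorem 1** (Bender, Canfield and McKay [3]). *Let $n,l\to\infty$ with $m\le N$. Put $x=m/n$, let $c>0$ solve $\xi(c)=x$, and put $y=\tanh(c/2)$. Then*

$$
C(n,l)\sim\binom Nm\left(\frac{2e^{-x}y^{1-x}}{\sqrt{1-y^2}}\right)^{n}
\frac{(1-x+xy)\,e^{x(1+x)(1-y)}}{\sqrt{1-x+xy^2}}. \tag{1}
$$

*If $m=o(n^{4/3})$, this is equivalent to*

$$
C(n,l)\sim\frac{(1-\alpha(c))\,e^{-c(1+x)/2}}{\sqrt{2\pi\,(l+n\gamma(c))}}\,
\Big(2\sinh\frac c2\Big)^{n}\Big(\frac nc\Big)^{m}. \tag{2}
$$

Van der Hofstad and Spencer [11] obtained these asymptotics from the following model. For $0<p<1$ write, throughout,

$$
1-p=e^{-t},\qquad c=nt,\qquad \rho=1-e^{-c}=1-(1-p)^n .
$$

Place $n-1$ balls independently in bins $T_1,\dots,T_{n-1}\in\{1,\dots,n\}$, with $\Pr(T_i=j)=p(1-p)^{j-1}/\rho$. Let TREE be the event that, for every $j<n$, the first $j$ bins contain at least $j$ balls. Let $M=N-\sum_iT_i$, with mean $\mu$ and variance $\sigma^2$. Let $M^*$ be $M$ conditioned on TREE.

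Put $\lambda=(n-1)p/\rho$ and $\lambda^R=\lambda(1-p)^{n-1}$. Let ESC be the event that a walk started at $1$, with independent steps $\mathrm{Po}(\lambda)-1$, stays positive forever. Let $\mathrm{ESC}^R$ be the event that a walk started at $0$, with independent steps $1-\mathrm{Po}(\lambda^R)$, is positive at all later times.

**Theorem 2** ([11, Theorems 1.2 and 1.5], stated there for $p\le 10\log n/n$). *Suppose that $p\to0$ and $n^{3/2}p\to\infty$. Then:*

*(a) $\Pr(\mathrm{TREE})\sim\rho\,(1-\alpha(c))\sim\Pr(\mathrm{ESC})\Pr(\mathrm{ESC}^R)$;*

*(b) $(M^*-\mu)/\sigma$ converges in distribution to a standard normal variable.*

We deduce both theorems from one inequality. Let $P_n$ be the probability that $G(n,p)$ is connected.

**Theorem 3.** *For all $n$ and $p$ such that $\delta:=(n\rho^2)^{-1/4}\le\frac14$,*

$$
\left|\frac{P_n}{(1-\alpha(c))\,\rho^n}-1\right|\le 7\delta .
$$

### Previous work

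Erdős and Rényi [9] treated graphs near and above the connectivity threshold, and Wright [18] treated $l=o(n^{1/3})$. The following routes to Theorem 1 are known.

- Bender, Canfield and McKay [3] analyse a recurrence for $C(n,l)$.
- Pittel and Wormald [15] count connected 2-cores and then attach forests.
- Van der Hofstad and Spencer [11] prove Theorem 2 by distinguishing three ranges of $p$ and cutting a conditioned random walk into left, middle and right parts. They use Poissonization, de-Poissonization, Chernoff bounds and the FKG inequality.
- Coja-Oghlan, Moore and Sanwalani [7] view a connected graph as the giant component of a larger random graph. Through bivariate local limit theorems, this approach gives the formula in the three ranges $l=o(n)$ [4], $l=\Theta(n)$ [2] and $l/n\to\infty$ [5]. It also covers hypergraphs.

For $l=\Theta(n)$, de Panafieu [14] gives a complete asymptotic expansion. The relation $P_n\sim(1-\alpha(c))\rho^n$ is due to Stepanov [17] when $c$ is bounded away from $0$. Its extension down to $c\sqrt n\to\infty$ is contained in [11]. Chinyaev and Shklyaev [6] give another three-part random-walk proof, for $c\sqrt n/\log n\to\infty$.

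### What is new

The contribution is the proof of Theorem 3 in Section 2, with its explicit bound. It uses one exact identity, convexity and the mean value theorem. It treats $c\to0$, $c\asymp1$ and $c\to\infty$ at once, and it replaces all the random-walk estimates of [11]. No enumeration of cores or theorem on the giant component is needed.

Sections 3 and 4 then give the short deductions of Theorems 2 and 1, using two ideas from [11] that are credited where they appear. Beyond first-course facts, the proof of Theorem 1 quotes only Stirling's formula and Curtiss's theorem [8]: if $\mathbb E e^{sX_n}\to e^{s^2/2}$ for every real $s$, then $X_n$ converges in distribution to a standard normal variable. Like [11], we do not pursue the error terms for $C(n,l)$ given in [3, 15].

### Elementary facts

Since $(z\coth z)''=2(z\coth z-1)/\sinh^2z>0$, the even function $\xi$ is convex, and it increases on $[0,\infty)$. Hence $\alpha$ is convex and $\alpha'\ge-\frac12$. Also $\alpha$ decreases from $1$ to $0$. It follows that

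$$
\beta(u):=\frac{u}{1-e^{-u}}=u+\alpha(u)\quad\text{satisfies}\quad\beta'\ge\tfrac12 .
$$

We shall also use

$$
1-\alpha(u)\le u/2,\qquad \rho\le c,\qquad 1-\alpha(c)\ge\rho/2 . \tag{3}
$$

The last inequality is a rearrangement of $c\le\sinh c$.

## 2. Proof of Theorem 3

### The identity

For every real $z$,

$$
\sum_{j=1}^n\binom{n-1}{j-1}P_j\,(e^{-tj}+z)^{n-j}=(1+z)^{n-1}. \tag{4}
$$

Both sides are polynomials, so it suffices to prove this for $z\ge0$. Delete each vertex of $G(n,p)$ other than vertex $1$ independently with probability $z/(1+z)$. A given $j$-set containing $1$ is the component of $1$ in the remaining graph with probability

$$
(1+z)^{-(j-1)}\,P_j\,\Big(\frac{z+e^{-tj}}{1+z}\Big)^{n-j}.
$$

These probabilities sum to $1$, which proves (4).

The case $z=0$ is Gilbert's recurrence [10]. The general case is an Abel–Gončarov expansion, of a kind familiar from parking functions [13] and epidemic models [1].

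At $z=-e^{-c}$ the terms of (4) are nonnegative and sum to $\rho^{n-1}$. We may therefore define a random variable $V\in[0,c]$ by

$$
\Pr\big(V=t(n-j)\big)=\rho^{1-n}\binom{n-1}{j-1}P_j\,(e^{-tj}-e^{-c})^{n-j},\qquad 1\le j\le n,
$$

where $0^0=1$. The quantity we want is its atom at zero,

$$
Q:=\Pr(V=0)=P_n/\rho^{n-1}.
$$

Substituting $z=e^{-c}(w-1)$ in (4) and dividing by $\rho^{n-1}$ gives

$$
\mathbb E\Big(1+\frac{w}{e^V-1}\Big)^{V/t}=\Big(1+\frac{w}{e^c-1}\Big)^{n-1}, \tag{5}
$$

where the expression inside the expectation is $1$ when $V=0$. We use (5) in two ways.

First, comparing coefficients of $w$ gives $\mathbb E\alpha(V)-Q=(1-\frac1n)\alpha(c)$. That is,

$$
Q=\mathbb E\big[\alpha(V)-\alpha(c)\big]+\alpha(c)/n. \tag{6}
$$

Second, let $b>0$. For $0<v\le c$ define $h>0$ and $g_b(v)$ by

$$
(e^h-1)(e^v-1)=(e^b-1)(e^c-1),\qquad g_b(v)=\frac{vh-bc}{t},
$$

and put $g_b(0)=-bc/t$. Take $w=(e^b-1)(e^c-1)$ in (5) and divide by $e^{nb}=e^{bc/t}$. This gives

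$$
\mathbb E\,e^{g_b(V)}=e^{-b}\qquad\text{for every }b>0. \tag{7}
$$

**Lemma 4.** *For $b>0$ and $0\le v\le c$, there is $\kappa\ge(1-e^{-b})/(2t)$ such that*

$$
g_b(v)=\kappa\,(c-v)(v-b).
$$

*Proof.* For $v=0$ take $\kappa=1/t$. For $v>0$ put $h_0=bc/v$ and $L(u)=\log(e^u-1)$, so that $L'(u)=\beta(u)/u$. By the definition of $h$,

$$
\begin{aligned}
L(h)-L(h_0)&=\big[L(c)-L(v)\big]-\big[L(h_0)-L(b)\big]\\
&=\int_v^c\frac{\beta(u)-\beta(ub/v)}{u}\,du
=\kappa_1\,(c-v)\Big(1-\frac bv\Big)
\end{aligned}
$$

for some $\kappa_1\ge\frac12$, because $\beta'\ge\frac12$. Since $v\le c$, both $h$ and $h_0$ are at least $b$. As $1/L'(u)=1-e^{-u}$, the mean value theorem gives $h-h_0=\kappa_2\,(L(h)-L(h_0))$ with $\kappa_2\ge1-e^{-b}$. Finally, $g_b(v)=v(h-h_0)/t$. ∎

### Three evaluations

Put

$$
U=\frac{\alpha(V)-\alpha(c)}{1-\alpha(c)} .
$$

Since $\alpha$ is decreasing and convex, $0\le U\le1-V/c$. By (6) and (3),

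$$
0\le\frac{P_n}{(1-\alpha(c))\rho^n}-\frac{\mathbb EU}{\rho}\le\frac{2}{n\rho^2}=2\delta^4. \tag{8}
$$

It remains to show that $\mathbb EU$ is close to $\rho$.

*Upper bound.* Take $b=(1+\delta)c$. By Lemma 4,

$$
-g_b(V)\ \ge\ \frac{\rho}{2t}\cdot cU\cdot\delta c\ \ge\ \frac{\delta n\rho^2}{2}\,U=\frac{U}{2\delta^3}\ \ge\ \frac U\delta .
$$

Since $1-e^{-u}\ge u/(1+u)$ for $u\ge0$, we get $1-e^{g_b(V)}\ge U/(1+\delta)$. By (7) and the concavity of $1-e^{-u}$,

$$
\mathbb EU\le(1+\delta)(1-e^{-b})\le(1+\delta)^2\rho .
$$

*Lower bound.* Now take $a=\delta\rho$ and $b=(1-\delta)c$, so that $a\le b$. If $V\ge b$, then Lemma 4 shows that $g_a(V)\ge0$ and $g_b(V)\ge0$. If $2a\le V<b$, then Lemma 4 and $1-e^{-a}\ge a/2$ give

$$
e^{g_a(V)}\ \ge\ g_a(V)\ \ge\ \frac{a}{4t}\cdot\delta c\cdot a=\frac{\delta^3n\rho^2}{4}=\frac1{4\delta}.
$$

Therefore, for every value of $V$,

$$
\mathbf 1_{\{V\ge2a\}}\le(1-4\delta)\,e^{g_b(V)}+4\delta\,e^{g_a(V)} .
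$$

Take expectations, using (7) and $e^{-a}\le1$. This gives

$$
\Pr(V<2a)\ge(1-4\delta)(1-e^{-b})\ge(1-4\delta)(1-\delta)\rho .
$$

When $V<2a$, (3) gives $1-U=\frac{1-\alpha(V)}{1-\alpha(c)}\le2\delta$. Hence $\mathbb EU\ge(1-7\delta)\rho$.

Since $(1+\delta)^2+2\delta^4\le1+7\delta$, the two bounds and (8) prove Theorem 3. ∎

## 3. Proof of Theorem 2

### Exact formulas

Let $\tilde P_n$ be the probability of TREE when the $n-1$ balls have the untruncated geometric law $p(1-p)^{j-1}$, $j\ge1$. In particular $\tilde P_1=1$. Consider the first $j\ge1$ such that the first $j$ bins contain fewer than $j$ balls. For this $j$, some $j-1$ balls satisfy TREE with $j$ in place of $n$, and the other $n-j$ balls lie beyond bin $j$. Conversely, these conditions determine $j$. Thus

$$
\sum_{j=1}^n\binom{n-1}{j-1}\tilde P_j\,e^{-tj(n-j)}=1 .
$$

This is the recurrence (4) at $z=0$, so $\tilde P_n=P_n$ by induction. Since TREE forces all balls into the first $n$ bins, in the truncated model we have

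$$
\Pr(\mathrm{TREE})=P_n/\rho^{n-1}=Q. \tag{9}
$$

In the untruncated model a placement has probability $(e^t-1)^{n-1}e^{-tN}e^{tM}$. In $G(n,p)$ a graph with $m$ edges has probability $(e^t-1)^me^{-tN}$. So the equality $P_n=\tilde P_n$ says that

$$
\sum_lC(n,l)(e^t-1)^l=\sum_{\mathrm{TREE}}e^{tM},
$$

where the last sum is over placements satisfying TREE. For these placements the $i$th smallest $T_j$ is at most $i$, so $M\ge0$. Comparing coefficients of powers of $e^t-1$ gives the classical formula (see [12, 16])

$$
C(n,l)=\sum_{\mathrm{TREE}}\binom Ml. \tag{10}
$$

In the truncated model a placement has probability $e^{tM}/Z(t)$, where

$$
Z(t)=e^{tN}\Big(\frac{\rho}{e^t-1}\Big)^{n-1}=\Big(e^{-t/2}\,\frac{\sinh(nt/2)}{\sinh(t/2)}\Big)^{n-1}. \tag{11}
$$

With $K=\log Z$ we have $\mu=K'(t)$ and $\sigma^2=K''(t)$. Differentiating gives

$$
t\mu=(n-1)\big(\xi(c)-\xi(t)-t/2\big),\qquad t^2\sigma^2=(n-1)\big(\gamma(c)-\gamma(t)\big). \tag{12}
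$$

### Asymptotics

Assume that $p\to0$ and $n^{3/2}p\to\infty$. Since $t\sim p$ and $\rho\asymp\min(1,c)$, we have $n\rho^2\to\infty$ and $t+1/n=o(\rho)$. The function $\gamma$ is asymptotic to $u^2/12$ at $0$ and tends to $1$ at infinity, so $\gamma(c)\asymp\rho^2$. Theorem 3 and (12) now give

$$
Q\sim\rho\,(1-\alpha(c)),\qquad t^2\sigma^2\sim n\gamma(c)\to\infty. \tag{13}
$$

Each of the functions $1-e^{-u}$, $1-\alpha(u)$ and $\gamma(u)$ is positive and continuous on $(0,\infty)$, is asymptotic to a monomial at $0$, and tends to $1$ at infinity. Each therefore changes by a factor $1+o(1)$ when its argument does. Writing $Q=Q(t)$, we conclude from (13) that

$$
Q(t')\sim Q(t)\quad\text{and}\quad K''(t')\sim K''(t)\qquad\text{whenever }t'\sim t. \tag{14}
$$

*Proof of (b).* As in [11, §3.8], we compute the moment generating function by changing the tilt. Fix a real $s$ and put $t'=t+s/\sigma$. Then $t'\sim t$ by (13). Since $\sum_{\mathrm{TREE}}e^{tM}=Q(t)Z(t)$,

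$$
\mathbb E\,e^{s(M^*-\mu)/\sigma}=\frac{Q(t')}{Q(t)}\exp\big(K(t')-K(t)-(t'-t)K'(t)\big).
$$

By Taylor's theorem the exponent is $s^2K''(t'')/(2\sigma^2)$ for some $t''$ between $t$ and $t'$. By (14) the right side tends to $e^{s^2/2}$, and Curtiss's theorem applies. ∎

*Proof of (a).* The first relation is (9) together with (13). The second only restates the answer in the notation of [11], and is not used later. From the definitions,

$$
\lambda=\frac c\rho\big(1+O(t+1/n)\big)=\beta(c)+o(c),\qquad
\lambda^R=\alpha(c)\big(1+O(t+1/n)\big)=\alpha(c)+o(\rho).
$$

In particular $\lambda^R<1<\lambda$ for large $n$.

The probability $\Pr(\mathrm{ESC})$ is the survival probability $\eta$ of a $\mathrm{Po}(\lambda)$ branching process, so $\eta>0$ and $\eta=1-e^{-\lambda\eta}$. Equivalently, $\beta(\lambda\eta)=\lambda$. Since $\beta'\ge\frac12$, we get $\lambda\eta\sim c$, and hence $\eta\sim\rho$.

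Let $S_j$ be the second walk. Reversing its first $j$ steps shows that $\Pr(S_1,\dots,S_j>0)$ is the probability of a new strict maximum at time $j$. Upward steps have size $1$, so the sum of these probabilities over $1\le j\le J$ is $\mathbb E\max_{0\le j\le J}S_j$. By the law of large numbers this is asymptotic to $(1-\lambda^R)J$ as $J\to\infty$. The summands decrease to $\Pr(\mathrm{ESC}^R)$. Hence $\Pr(\mathrm{ESC}^R)=1-\lambda^R$, which is asymptotic to $1-\alpha(c)$ by (3). ∎

## 4. Proof of Theorem 1

We average (10) against the normal limit, in the spirit of [11, Proposition 1.6].

### The range $m=o(n^{4/3})$

Let $c$ solve $\xi(c)=x$, and choose $p$ so that $t=c/n$. Since $c\le2x$, we have $mt^2\le4m^3/n^4\to0$. Also

$$
l-1=n(\xi(c)-1)\asymp n\min(c,c^2).
$$

Thus $nc^2\to\infty$, so Theorem 2 applies, and $n\gamma(c)=O(l)$. It suffices to prove (2) along subsequences on which $n\gamma(c)/l$ has a finite limit $\theta^2$.

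By (12), $t\mu=l+O(x)=l+o(\sqrt l)$. Also $tl=o(\sqrt l)$, because $lt^2\to0$. Put

$$
\Lambda=t\Big(M^*-\frac{l-1}2\Big).
$$

By Theorem 2(b) and (13), $(\Lambda-l)/\sqrt l$ converges in distribution to $\theta X$, where $X$ is standard normal.

Pairing the factors of $M^*(M^*-1)\cdots(M^*-l+1)$ symmetrically about their mean $\Lambda/t$ gives

$$
\binom{M^*}{l}=D\,\frac{(\Lambda/t)^l}{l!}.
$$

Here $D=0$ if $M^*<l$. Otherwise $\Lambda>0$, and $D$ is a product of at most $l$ factors $1-(dt/\Lambda)^2\in(0,1]$ with $0<d<l/2$. So $0\le D\le1$. Since $\Lambda/l\to1$ in probability and $lt^2\to0$, we have $\Pr(M^*\ge l)\to1$ and $D\to1$ in probability.

Put $W=D\,(\Lambda/l)^le^{l-\Lambda}$. Then (10) becomes

$$
C(n,l)=QZ\;\mathbb E\Big[\binom{M^*}{l}e^{-tM^*}\Big]
=QZ\;t^{-l}e^{-t(l-1)/2}\,\frac{l^le^{-l}}{l!}\;\mathbb EW. \tag{15}
$$

We have $0\le W\le1$, because $ue^{1-u}\le1$ for $u\ge0$. Expanding $\log(\Lambda/l)$ to second order shows that $W$ converges in distribution to $e^{-\theta^2X^2/2}$. Hence $\mathbb EW\to(1+\theta^2)^{-1/2}$, and Stirling's formula gives

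$$
\frac{l^le^{-l}}{l!}\,\mathbb EW\sim\frac1{\sqrt{2\pi(l+n\gamma(c))}}.
$$

By (11), (13), $nt^2\to0$ and $\rho=2e^{-c/2}\sinh(c/2)$,

$$
QZ\sim(1-\alpha(c))\,e^{-c}\,t^{1-n}\Big(2\sinh\frac c2\Big)^n .
$$

Since $t(l-1)=c(x-1)$, substituting the last two displays in (15) proves (2).

To pass to (1), use Stirling's formula in the form

$$
\binom Nm\sim\frac{e^{-x-x^2}}{\sqrt{2\pi m}}\Big(\frac{en}{2x}\Big)^m\qquad(m=o(n^{4/3})),
$$

together with the identities

$$
c=2xy,\quad \alpha(c)=x(1-y),\quad \sinh\frac c2=\frac y{\sqrt{1-y^2}},\quad l-1+n\gamma(c)=m(1-x+xy^2).
$$

### Larger $m$

Fix $A>\frac12$ and suppose $x\ge A\log n$. Then $c=2x+O(1)$ and $1-y=O(e^{-2x})$. The base of the $n$th power in (1) equals

$$
(1+e^{-c})\,e^{-\alpha(c)}\,y^{1-x}=1+O(xe^{-2x}),
$$

and the last fraction in (1) is $1+O(x^2e^{-2x})$. So in this range (1) says exactly that $C(n,l)\sim\binom Nm$. We have already proved this for $m=\lceil An\log n\rceil$. The proportion of $m$-edge graphs that are connected is nondecreasing in $m$, as one sees by adding a random edge. The statement therefore holds for all larger $m$. ∎

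### The special cases in [11]

The three explicit formulas of [11, Theorems 2.2–2.4] follow directly.

If $l=o(\sqrt n)$, then $c^2=\frac{12(l-1)}n(1+O(l/n))$. Hence $1-\alpha(c)\sim c/2$, $n\gamma(c)\sim l$ and $(2\sinh(c/2)/c)^n\sim e^{(l-1)/2}$. Formula (2) becomes

$$
C(n,l)\sim3\sqrt{l/\pi}\,\Big(\frac{e}{12l}\Big)^{l/2}n^{\,n-2+3l/2}.
$$

If $l=\Theta(n)$, the formula in [11] is (2) with $c$ defined by $\xi(c)=1+l/n$. This moves $c$ by $O(1/n)$. The asymptotics are unchanged, because our $c$ is a stationary point of $n\log\sinh(c/2)-m\log c$.

If $l=\lfloor An\log n\rfloor$ with $A>\frac12$, then $C(n,l)\sim\binom Nm$, as shown above.
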